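\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\var}{\text{-}\mathrm{var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\P}{\mathbb{P}}

\title[The dyadic criterion for It\^o c\`adl\`ag rough paths]{A short proof of the dyadic criterion for It\^o c\`adl\`ag rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Liu and Pr\"omel gave a deterministic criterion for lifting a c\`adl\`ag path to an It\^o rough path, in terms of the rate of convergence of dyadic Riemann sums. We prove it with H\"older's inequality and a geometric series, and find that any geometric rate suffices. The rate has to be uniform in time. The original wording omits this requirement, and we show by an example that the criterion is false without it.
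\end{abstract}

\maketitle

\section{Introduction}

C\`adl\`ag rough paths, due to Friz and Shekhar~\cite{FS17}, carry the theory of Lyons~\cite{Lyo98} over to signals with jumps; see \cite{CF19,FZ18} for the associated differential equations and \cite{ALP24} for applications in finance. For $p\in[2,3)$ such a rough path consists of a path $X\colon[0,T]\to\R^d$ of finite $p$-variation and a second level~$\XX$, see Definition~\ref{def:rough path}. A c\`adl\`ag candidate $I$ for the It\^o integral $\int_0^\cdot X_-\otimes\dd X$ determines the second level
\begin{equation}\label{eq:lift}
  \XX_{s,t}:=I_t-I_s-X_s\otimes(X_t-X_s),\quad 0\le s\le t\le T,
\end{equation}
and the only point at issue is whether $\XX$ has finite $p/2$-variation.

The main theorem of Liu and Pr\"omel \cite[Theorem~3.1]{LP18} asserts that it does, for every $p>2$, if $X$ has finite $q$-variation for all $q>2$ and the left-point Riemann sums along the successive moves of $X$ of size $2^{-n}$ converge to $I$ at rate $2^{-n(1-\varepsilon)}$ for all $\varepsilon\in(0,1)$. Their argument, which goes back to Perkowski and Pr\"omel \cite[Theorem~4.12]{PP16}, bounds $\XX_{s,t}$ on each interval separately. It introduces a control function, derives a maximal inequality by removing partition points one at a time as in Young~\cite{You36}, and then tunes $n$ to the interval.

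The proof given here needs none of these steps. We write $\XX$ as the telescoping series of its dyadic approximations. The $n$-th term is the integral of a step function of height $O(2^{-n})$ with $O(2^{nq})$ jumps, so its $1$-variation is $O(2^{n(q-2)})$ by H\"older's inequality. Its supremum norm decays geometrically by assumption. For $q$ close to $2$ these two bounds make the series converge in $p/2$-variation. Any one geometric rate is enough, see Theorem~\ref{thm:criterion}.

One correction to the statement is unavoidable. In \cite{LP18} the rate is only required from an index $N(t,\varepsilon)$ on, which may depend on the time~$t$. Read literally, that statement is false, as we show in Proposition~\ref{prop:counterexample}. We therefore take $N$ independent of $t$, which is also what the original proof needs. The lifts of semimartingales, Gaussian processes and typical price paths obtained in \cite{LP18} remain valid, see Subsections~\ref{subsec:semimartingales} and~\ref{subsec:gaussian}.

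Our ingredients are classical. The dyadic Riemann sums are those of Bichteler~\cite{Bic81} and Karandikar~\cite{Kar95}. Treating $p$-variation by interpolation between bounded variation and the supremum norm goes back to Bergh and Peetre~\cite{BP74}; together with the counting of moves of a given size, it underlies the proofs of L\'epingle's inequality in \cite{PX88,Bou89}. Young integrals are estimated by decomposing a path according to the size of its oscillations in \cite{You38,Pic08,Loc15}. The two-parameter approximations used below also appear in the work of Friz and Zorin-Kranich~\cite{FZK23}. That paper and \cite{CF19,FZ18,KZK19} obtain the lift of a martingale by probabilistic methods, along with moment bounds which we do not pursue. What we add is the way these ingredients are combined to prove the deterministic criterion, and the counterexample.

\smallskip
\noindent{\bf Organization of the paper:} Section~\ref{sec:definitions} fixes the notation. Section~\ref{sec:construction} contains the criterion and its proof, followed by the counterexample and the applications.

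\section{C\`adl\`ag rough paths and variation norms}\label{sec:definitions}

This section collects the definitions and two immediate properties of variation norms.
\smallskip

Let $E$ be a Euclidean space and $\Delta_T:=\{(s,t):0\le s\le t\le T\}$. A partition $\cP$ of an interval is a finite family of non-degenerate closed intervals with disjoint interiors whose union is that interval. For $A\colon\Delta_T\to E$ and $\alpha\ge1$ put
\begin{equation*}
  \|A\|_\infty:=\sup_{(s,t)\in\Delta_T}|A_{s,t}|
  \quad\text{and}\quad
  \|A\|_{\alpha\var}:=\sup_{\cP}\bigg(\sum_{[s,t]\in\cP}|A_{s,t}|^\alpha\bigg)^{1/\alpha},
\end{equation*}
where $\cP$ runs through the partitions of $[0,T]$. Since $|A_{s,t}|^\alpha\le\|A\|_\infty^{\alpha-1}|A_{s,t}|$, we have
\begin{equation}\label{eq:interpolation}
  \|A\|_{\alpha\var}^\alpha\le\|A\|_\infty^{\alpha-1}\|A\|_{1\var}.
\end{equation}
For a pointwise convergent series, Minkowski's inequality on each partition gives
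\begin{equation}\label{eq:minkowski}
  \Big\|\sum_nA^n\Big\|_{\alpha\var}\le\sum_n\|A^n\|_{\alpha\var}.
\end{equation}

For a path $X\colon[0,T]\to E$ we set $\|X\|_\infty:=\sup_t|X_t|$ and let $\|X\|_{\alpha\var}$ be the $\alpha$-variation of its increments $X_{s,t}:=X_t-X_s$. We write $D([0,T];E)$ for the c\`adl\`ag paths and $D^{\alpha\var}([0,T];E)$ for those with $\|X\|_{\alpha\var}<\infty$. The following notion is taken from \cite[Definition~12]{FS17}.

\begin{definition}\label{def:rough path}
  Let $p\in[2,3)$. The set $\mathcal{W}^p([0,T];\R^d)$ of \emph{c\`adl\`ag rough paths} consists of the pairs of maps $X\colon[0,T]\to\R^d$ and $\XX\colon\Delta_T\to\R^{d\times d}$ such that
  \begin{enumerate}
    \item $\XX_{s,t}=\XX_{s,u}+\XX_{u,t}+X_{s,u}\otimes X_{u,t}$ whenever $s\le u\le t$ (Chen's relation);
    \item $X$ and $t\mapsto\XX_{0,t}$ are c\`adl\`ag;
    \item $\|X\|_{p\var}$ and $\|\XX\|_{p/2\var}$ are finite.
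  \end{enumerate}
\end{definition}

Further conventions: $\N:=\{0,1,2,\dots\}$ and $\inf\emptyset:=\infty$. Matrices carry the Euclidean norm, so that $|x\otimes y|=|x||y|$. The constant implicit in $\lesssim$ never depends on the dyadic scale or on time.

\section{Construction of It\^o rough paths by telescoping}\label{sec:construction}

We start with the deterministic criterion. Its hypothesis and its applications are discussed in the subsections, which are not needed for the proof.
\smallskip

Let $X\in D([0,T];\R^d)$. A \emph{step function} is a right-continuous, piecewise constant path $H\colon[0,T]\to\R^d$ with finitely many jumps. Its integral is the finite sum
\begin{equation*}
  \int_s^tH_{r-}\otimes\dd X_r:=\sum_{[u,v]\in\cP}H_u\otimes X_{u,v},
\end{equation*}
where $\cP$ is any partition of $[s,t]$ having all jump times of $H$ in $(s,t)$ among its endpoints. The integral is linear in $H$, additive in the interval and c\`adl\`ag in $t$.

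For $n\in\N$ consider the dyadic times
\begin{equation*}
  \tau^n_0:=0,\qquad\tau^n_{k+1}:=\inf\{t\in[\tau^n_k,T]:|X_t-X_{\tau^n_k}|\ge2^{-n}\}.
\end{equation*}
Let $X^n$ be the step function equal to $X_{\tau^n_k}$ on $[\tau^n_k,\tau^n_{k+1})\cap[0,T]$, and set
\begin{equation*}
  I^n_t:=\int_0^tX^n_{r-}\otimes\dd X_r=\sum_{k:\,\tau^n_k\le T}X_{\tau^n_k}\otimes X_{\tau^n_k\wedge t,\tau^n_{k+1}\wedge t}.
\end{equation*}
These are the Riemann sums of \cite[(3.1)]{LP18}. By right-continuity, $|X_{\tau^n_k,\tau^n_{k+1}}|\ge2^{-n}$ whenever $\tau^n_{k+1}\le T$. Hence, for all $q\ge1$,
\begin{equation}\label{eq:step}
  \|X^n-X\|_\infty\le2^{-n}\quad\text{and}\quad X^n\text{ has at most }2^{nq}\|X\|_{q\var}^q\text{ jumps}.
\end{equation}

\begin{theorem}\label{thm:criterion}
  Let $X\in D^{q\var}([0,T];\R^d)$ for all $q>2$, let $I\in D([0,T];\R^{d\times d})$, and let $D_T\subset[0,T]$ be dense with $T\in D_T$. Assume that, for some $\gamma\in(0,1]$, $c>0$ and $N\in\N$,
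  \begin{equation}\label{eq:rate}
    |I^n_t-I_t|\le c\,2^{-\gamma n}\quad\text{for all }t\in D_T\text{ and }n\ge N.
  \end{equation}
  Then, with $\XX$ given by~\eqref{eq:lift}, the pair $(X,\XX)$ belongs to $\mathcal{W}^p([0,T];\R^d)$ for all $p\in(2,3)$.
\end{theorem}

The proof rests on the observation that each jump of a step function costs only one increment of the integrator, however fine the partition.

\begin{lemma}\label{lem:holder}
  Let $q>1$, let $X\in D^{q\var}([0,T];\R^d)$ and let $H$ be a step function with at most $m$ jumps. Then $A(H)_{s,t}:=\int_s^t(H_{r-}-H_s)\otimes\dd X_r$ satisfies
  \begin{equation*}
    \|A(H)\|_{1\var}\le2\|H\|_\infty\,m^{1-1/q}\,\|X\|_{q\var}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Given a partition $\cP$ of $[0,T]$, let $\cP'$ be its refinement by the jump times of $H$. For $[s,t]\in\cP$,
  \begin{equation*}
    A(H)_{s,t}=\sum_{[u,v]\in\cP',\ [u,v]\subset[s,t]}H_{s,u}\otimes X_{u,v}.
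  \end{equation*}
  The term with $u=s$ vanishes, and in every other term $u$ is a jump time of $H$. Therefore
  \begin{equation*}
    \sum_{[s,t]\in\cP}|A(H)_{s,t}|\le2\|H\|_\infty\sum_{[u,v]\in\cP',\ H\text{ jumps at }u}|X_{u,v}|.
  \end{equation*}
  The last sum has at most $m$ terms, so H\"older's inequality bounds it by $m^{1-1/q}\|X\|_{q\var}$.
\end{proof}

We apply the lemma to the difference of two consecutive approximations.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
  Chen's relation and the c\`adl\`ag property are read off from~\eqref{eq:lift}, so we only have to bound $\|\XX\|_{\alpha\var}$ for $\alpha:=p/2>1$. Fix $q>2$ such that $\delta:=\gamma(\alpha-1)-(q-2)>0$.

  As $I^n$ and $I$ are right-continuous and $T\in D_T$, the bound~\eqref{eq:rate} holds for all $t\in[0,T]$. Since $A(X^n)_{s,t}=I^n_t-I^n_s-X^n_s\otimes X_{s,t}$, it follows that
  \begin{equation*}
    \|A(X^n)-\XX\|_\infty\le2c\,2^{-\gamma n}+2\|X\|_\infty2^{-n}\lesssim2^{-\gamma n},\quad n\ge N.
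  \end{equation*}
  Thus $\XX=A(X^N)+\sum_{n\ge N}B^n$, where $B^n:=A(X^{n+1}-X^n)$ satisfies $\|B^n\|_\infty\lesssim2^{-\gamma n}$. By~\eqref{eq:step}, the step function $X^{n+1}-X^n$ is bounded by $2^{1-n}$ and has $\lesssim2^{nq}$ jumps. Lemma~\ref{lem:holder} gives $\|B^n\|_{1\var}\lesssim2^{-n}2^{n(q-1)}=2^{n(q-2)}$, and so, by~\eqref{eq:interpolation},
  \begin{equation*}
    \|B^n\|_{\alpha\var}^\alpha\lesssim2^{-\gamma n(\alpha-1)}\,2^{n(q-2)}=2^{-\delta n}.
  \end{equation*}
  The lemma also gives $\|A(X^N)\|_{\alpha\var}\le\|A(X^N)\|_{1\var}<\infty$. Summing the geometric series in~\eqref{eq:minkowski}, we obtain $\|\XX\|_{\alpha\var}<\infty$.
\end{proof}

\begin{remark}\label{rem:extensions}~
  \begin{enumerate}
    \item The tail of the series yields $\|\XX-A(X^n)\|_{p/2\var}\lesssim2^{-\theta n}$ for every $\theta<\gamma(1-2/p)$.
    \item The proof never uses that integrand and integrator coincide. Let $Z$ be a second c\`adl\`ag path of finite $q$-variation for all $q>2$, and assume~\eqref{eq:rate} for $I^n:=\int_0^\cdot X^n_{r-}\otimes\dd Z_r$. With $Z$ as the integrator in $A(\cdot)$, the same lines show that $(s,t)\mapsto I_{s,t}-X_s\otimes Z_{s,t}$ has finite $p/2$-variation for all $p>2$.
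  \end{enumerate}
\end{remark}

\subsection{Pointwise rates}\label{subsec:counterexample}

In place of~\eqref{eq:rate}, the hypothesis of \cite[Theorem~3.1]{LP18} asks that, for all $t\in D_T$ and $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:pointwise}
  |I^n_t-I_t|\le c\,2^{-n(1-\varepsilon)}\quad\text{for all }n\ge N(t,\varepsilon),
\end{equation}
with $c$ independent of $t$ and $n$. If $N(\cdot,\varepsilon)$ is bounded for a single $\varepsilon$, then Theorem~\ref{thm:criterion} applies with $\gamma=1-\varepsilon$. Otherwise the conclusion can fail.

\begin{proposition}\label{prop:counterexample}
  There are a continuous path $X\colon[0,1]\to\R^2$, of finite $q$-variation for all $q>2$, and $I\in D([0,1];\R^{2\times2})$ such that~\eqref{eq:pointwise} holds with $c=1$ for all $t\in[0,1]$ and $\varepsilon\in(0,1)$, but $\|\XX\|_{p/2\var}=\infty$ for all $p>2$.
\end{proposition}

\begin{proof}
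  A positive loop of size $h$ runs at constant speed along the square $0\to he_1\to h(e_1+e_2)\to he_2\to0$, and a negative loop runs along it backwards. For $k\ge1$ put
  \begin{equation*}
    t_k:=1-1/k\quad\text{and}\quad m_k:=\lceil4^k/\log(k+2)\rceil\le4^k.
  \end{equation*}
  On $[t_k,t_{k+1}]$ let $X$ perform $4^k$ positive and $4^k$ negative loops of size $2^{-k}$: first $m_k$ positive ones, then $m_k$ negative ones, and then the rest with alternating signs. Set $X_1:=0$, which makes $X$ continuous. For $t<1$ let $I_t$ be the Riemann--Stieltjes integral $\int_0^tX_r\otimes\dd X_r$, and set $I_1:=-4\,\mathrm{Id}$.

  \textit{1. Variation of $X$.} The path $W^k:=X\mathbf{1}_{[t_k,t_{k+1}]}$ has length $8\cdot2^k$ and increments bounded by $2^{1-k}$. So $\|W^k\|_{q\var}^q\lesssim2^{-k(q-2)}$ by~\eqref{eq:interpolation}, and $X=\sum_kW^k$ has finite $q$-variation for all $q>2$ by~\eqref{eq:minkowski}.

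  \textit{2. The path $I$ is c\`adl\`ag.} A loop of size $h$ adds $\pm h^2J$ to $I$ according to its sign, where $J:=e_1\otimes e_2-e_2\otimes e_1$. A part of a loop adds at most $6h^2$ in norm. Hence $I_{t_k}=0$ and $|I_t|\lesssim m_k4^{-k}$ on $[t_k,t_{k+1}]$. Thus $I$ is continuous on $[0,1)$ and $I_{1-}=0$.

  \textit{3. The rate.} For $t<1$ we have $|I^n_t-I_t|\le C_t2^{-n}$, where $C_t<\infty$ is the length of $X$ on $[0,t]$. Consider $t=1$. Up to time $t_{n+1}$ the path travels along complete edges of the grid $2^{-n}\mathbb{Z}^2$, and $\tau^n_1,\tau^n_2,\dots$ are the times at which it finishes an edge. Afterwards $|X|\le\sqrt2\,2^{-n-1}<2^{-n}$, so $X^n=0$ on $[t_{n+1},1]$. If an edge parallel to $e_i$ is traversed during $[u,v]$, then
  \begin{equation*}
    X_u\otimes X_{u,v}=I_{u,v}-\tfrac12X_{u,v}\otimes X_{u,v}=I_{u,v}-\tfrac12\,4^{-n}e_i\otimes e_i.
  \end{equation*}
  For each $i\in\{1,2\}$ there are $\sum_{k=1}^n(2\cdot4^k)(2\cdot2^{n-k})=8(4^n-2^n)$ such traversals. Summing and using $I_{t_{n+1}}=0$, we find
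  \begin{equation*}
    I^n_1=-4(1-2^{-n})\,\mathrm{Id}.
  \end{equation*}
  So $|I^n_1-I_1|=C_12^{-n}$ with $C_1:=4\sqrt2$. For every $t\in[0,1]$, the inequality in~\eqref{eq:pointwise} therefore holds with $c=1$ as soon as $2^{n\varepsilon}\ge C_t$.

  \textit{4. Variation of $\XX$.} Let $s_k$ be the time at which the first $m_k$ loops in $[t_k,t_{k+1}]$ are completed. The intervals $[t_k,s_k]$ are disjoint and $\XX_{t_k,s_k}=m_k4^{-k}J$. Hence
  \begin{equation*}
    \|\XX\|_{p/2\var}^{p/2}\ge\sum_{k\ge1}\big(\log(k+2)\big)^{-p/2}=\infty.\qedhere
  \end{equation*}
\end{proof}

\begin{remark}
  In the proof of \cite[Theorem~3.1]{LP18}, a level $n\ge N$ is chosen with $2^{-n}$ below a power of the control of $[s,t]$. The term containing $2^{n(q-2)}$ is then estimated as if $2^{-n}$ were comparable to that power. This can be arranged when $N$ is fixed, but not in general when $N$ depends on $s$ and $t$.
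\end{remark}

\subsection{Semimartingales and typical price paths}\label{subsec:semimartingales}

For these two classes the correction changes nothing. Let $I$ be the It\^o integral of a semimartingale, or the model-free It\^o integral of a non-negative price path. Before invoking the criterion, the proofs of \cite[Propositions~3.4 and~3.10]{LP18} record that $X$ has finite $q$-variation for all $q>2$ and show that
\begin{equation*}
  \|I^n-I\|_\infty\lesssim2^{-n(1-\varepsilon)},
\end{equation*}
almost surely in the first case and for typical price paths in the second. This bound is uniform in time, so Theorem~\ref{thm:criterion} applies.

\subsection{Gaussian processes}\label{subsec:gaussian}

For Gaussian processes only the pointwise condition~\eqref{eq:pointwise} is verified in \cite{LP18}. The uniform rate follows from another application of H\"older's inequality.

\begin{proposition}\label{prop:gaussian}
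  Let $X$ and $Z$ be independent processes with sample paths in $D^{q\var}([0,T];\R)$ for all $q>2$. Suppose that $Z$ is centered Gaussian and that, for all $\rho>1$,
  \begin{equation*}
    V_\rho:=\sup_{\cP,\cP'}\bigg(\sum_{[s,t]\in\cP,\,[u,v]\in\cP'}|\E[Z_{s,t}Z_{u,v}]|^\rho\bigg)^{1/\rho}<\infty.
  \end{equation*}
  Let $I^n:=\int_0^\cdot X^n_{r-}\,\dd Z_r$. Then, almost surely, there is a c\`adl\`ag path $I$ with $\|I^n-I\|_\infty\lesssim2^{-n/2}$, and $(s,t)\mapsto I_{s,t}-X_sZ_{s,t}$ has finite $p/2$-variation for all $p>2$.
\end{proposition}

\begin{proof}
  By independence and Fubini's theorem we may take $X$ deterministic. Fix $n$, put $H:=X^{n+1}-X^n$ and $G:=I^{n+1}-I^n$, and let $0=u_0<\dots<u_m=T$ consist of $0$, $T$ and the jump times of $H$. By~\eqref{eq:step} with $q=3$, we have $\|H\|_\infty\le2^{1-n}$ and $m\lesssim2^{3n}$. Each $G_{u_j}=\sum_{i<j}H_{u_i}Z_{u_i,u_{i+1}}$ is centered Gaussian, and H\"older's inequality with $\rho=12/11$ gives
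  \begin{equation*}
    \E[G_{u_j}^2]\le\|H\|_\infty^2\,m^{2(1-1/\rho)}\,V_\rho\lesssim2^{-3n/2}.
  \end{equation*}
  Hence, for some $\kappa>0$ independent of $n$,
  \begin{equation*}
    \P\Big(\max_j|G_{u_j}|>2^{-n/2}\Big)\lesssim2^{3n}\exp(-\kappa2^{n/2}),
  \end{equation*}
  which is summable in $n$. Moreover, $|G_t-G_{u_j}|\le2^{2-n}\|Z\|_\infty$ for $t\in[u_j,u_{j+1}]$. By the Borel--Cantelli lemma, $\|I^{n+1}-I^n\|_\infty\lesssim2^{-n/2}$ almost surely, with a random constant. This gives the first assertion, and the second follows from Remark~\ref{rem:extensions}~(2).
\end{proof}

\begin{remark}
  Proposition~\ref{prop:gaussian} applies to any two distinct components of the process in \cite[Proposition~3.7]{LP18}. The second moment estimate proved there, which does not use the criterion, shows that $I^n_t$ converges in $L^2$ to the c\`adl\`ag integral considered there. That integral is therefore indistinguishable from $I$. The diagonal entries of the lift are defined there as half the squared increments, and so have finite $p/2$-variation as well.
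\end{remark}

\end{document}
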